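\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,url}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{remark}[tm]{Remark}

\title[Counting elliptic curves with level structures: a short proof]{Counting elliptic curves with level structures over number fields: a short proof}
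\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruin and Najman \cite{BN} found the order of growth of the number of elliptic curves of bounded size with a $G$-level structure over an arbitrary number field, for a class of groups~$G$ whose modular curve is a weighted projective line.  We give a short, self-contained proof of their theorem.  Instead of an asymptotic formula of Schanuel type, we use a pigeonhole estimate for the number of field elements in a box.  This gives the upper bound at once, and the lower bound follows from the upper bound by double counting.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field.  Among the elliptic curves over~$K$, ordered by height, those with a rational torsion point of a given order greater than~$1$ are rare, and one would like to know how rare.  Over~$\Q$, the order of growth for every possible torsion group was determined by Harron and Snowden~\cite{HS}.  Bruin and Najman \cite{BN} extended this to all number fields and to a wider class of level structures.  The purpose of this paper is to prove their theorem by elementary means.

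To state it, we fix a positive integer~$n$ and a subgroup $G$ of $\GL_2(\Z/n\Z)$.  Let $\E_{G,K}$ be the set of isomorphism classes of elliptic curves $E$ over~$K$ such that $\Gal(\bar K/K)$ acts through~$G$ with respect to some basis of $E[n](\bar K)$.  The \emph{size} $S_K(E)$ of~$E$ is the size of the point $[c_4(E),c_6(E)]$ of the weighted projective line $X(1)=\P(4,6)$; see Definition~\ref{def:size}.  The quantity to be estimated is
$$
N_{G,K}(X)=\#\{E\in\E_{G,K}\mid S_K(E)^{12}\le X\}.
$$
We denote by $X_G$ the compactified moduli stack of level~$G$, regarded as a stack over the subfield $K_G$ of $\Q(\zeta_n)$ fixed by $\det G$.

\begin{tm}[Bruin and Najman {\cite[Theorems 1.1 and 7.6]{BN}}]
\label{thm:intro}
Suppose that $X_G\cong\P(w)_{K_G}$ for a pair $w=(w_0,w_1)$ of positive integers.  Write $e(G)$ for the reduced degree (Definition~\ref{def:reduced-degree}) of $X_G\to X(1)$, and suppose that $e(G)=1$ or $w=(1,1)$.  If $K$ is any finite extension of~$K_G$, then
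$$
N_{G,K}(X)\asymp X^{1/d(G)}\quad\text{as }X\to\infty,
\qquad\text{where }d(G)=\frac{12e(G)}{w_0+w_1}.
$$
\end{tm}

The proof in \cite{BN} has two main inputs.  The first is Deng's asymptotic formula \cite{Deng} for the number of points of bounded size on $\P(w)$, adapted to arbitrary weights.  Like Schanuel's theorem \cite{Schanuel}, it is proved by sorting the points into ideal classes, constructing a fundamental domain for the units, parametrizing its boundary and applying M\"obius inversion.  The second is a comparison between the size of a point and that of its image in $X(1)$, obtained in \cite[\S\S4--6]{BN} from integral dependence in graded rings and a study of scaling ideals.

Bruin and Manterola Ayala \cite{BMA} proposed a more direct route, in which points are counted by the size of their image.  They still use the arguments of \cite[\S6]{BN}, and they carry out Deng's method with additional congruence conditions.  Phillips \cite{Phillips} obtained an asymptotic formula for $N_{G,K}(X)$ with an error term, using lattice point counting in o-minimal structures.  Darda \cite{Darda} proved a generalization of Deng's formula by means of height zeta functions.  These works determine leading constants, which our method does not.

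Our proof needs no class group, unit group, boundary estimate or sieve, because we never select one representative for each point of $\P(w)(K)$.  We take a box in~$K^2$ with about $T^{w_0+w_1}$ elements, and observe that the number of scalars moving a pair of size $S\le T$ into this box is about $T/S$.  So every point of size somewhat smaller than~$T$ is represented in the box, which gives the upper bound.  The upper bound then shows that few points are represented many times, so that many different points are needed to fill the box.  This is the lower bound (Theorem~\ref{thm:count}).  For the comparison of sizes (Theorem~\ref{thm:compare}), we write the size as a product of local norms, each rounded up to the value group.  The Nullstellensatz compares the norms at all places simultaneously, and the condition ``$e(G)=1$ or $w=(1,1)$'' ensures that rounding commutes with taking $e(G)$-th powers.

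\begin{remark}
The tools are classical.  Lemma~\ref{lemma:box} is due to Artin and Whaples \cite{AW}; see also \cite[Chapter~V, \S1]{Lang}.  Viewing the representatives of a point as sections of a divisor is familiar from point counts based on the Riemann--Roch theorem; see \cite[\S2.5]{Serre} for function fields and \cite{Maruyama} for number fields.  Our use of the Nullstellensatz is a weighted form of the usual argument for heights on projective space \cite[Theorem~VIII.5.6]{Silverman}; related estimates over~$\Q$ occur in \cite[\S2]{HS}.  The size is written as a product over all places in \cite{Darda,Phillips}.  The idea of counting on $\P(w)$ and comparing sizes, and the statements of Lemma~\ref{lemma:morphism} and Theorem~\ref{thm:compare}, come from~\cite{BN}.  All of these ingredients are proved below.
\end{remark}

\section{Weighted projective lines and size functions}

Let $w=(w_0,w_1)$ be a pair of positive integers, and put $|w|=w_0+w_1$.  The \emph{weighted projective line} $\P(w)$ is the stack quotient of $\A^2\setminus\{0\}$ by the $\Gm$-action
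$$
\lambda\cdot x=(\lambda^{w_0}x_0,\lambda^{w_1}x_1).
$$
By Hilbert's Theorem~90, the set $\P(w)(K)$ of isomorphism classes of $K$-points consists of the $K^\times$-orbits $[x]$ in $K^2\setminus\{0\}$.  Polynomials in $x_0,x_1$ are always graded by $\deg x_i=w_i$.

For each place $v$ of the number field~$K$, let $|\ |_v$ be the normalized absolute value.  Thus $|\ |_v$ is the square of the usual modulus if $v$ is complex, and $\prod_v|a|_v=1$ for all $a\in K^\times$.  The value group $\Gamma_v=|K_v^\times|_v$ is $\R_{>0}$ if $v$ is infinite and $\Norm(\fp)^\Z$ if $v$ corresponds to a prime~$\fp$.  For $\rho>0$, we let $\lceil\rho\rceil_v$ be the least element of~$\Gamma_v$ that is at least~$\rho$.  This rounding is non-decreasing and commutes with multiplication by elements of~$\Gamma_v$.

\begin{definition}
A \emph{polyradius} is a family $r=(r_v)_v$ with $r_v\in\Gamma_v$ for all~$v$ and $r_v=1$ for almost all~$v$.  Its \emph{volume} and its \emph{box} are
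$$
\vol r=\prod_v r_v,\qquad
L(r)=\{a\in K\mid |a|_v\le r_v\text{ for all }v\}.
$$
Polyradii are multiplied and divided componentwise.
\end{definition}

\begin{definition}
\label{def:size}
For $x\in K^2\setminus\{0\}$, we put
$$
\|x\|_{w,v}=\max_{i=0,1}|x_i|_v^{1/w_i},\qquad
s_w(x)=\bigl(\lceil\|x\|_{w,v}\rceil_v\bigr)_v.
$$
The \emph{size} of~$x$ is the volume $S_w(x)$ of the polyradius $s_w(x)$.
\end{definition}

For all $\lambda\in K^\times$, we have
\begin{equation}
s_w(\lambda\cdot x)_v=|\lambda|_v\,s_w(x)_v.
\label{eq:scaling}
\end{equation}
By the product formula, $S_w$ is therefore a function on $\P(w)(K)$.  Applying the product formula to a non-zero coordinate of~$x$ shows that $S_w(x)\ge1$.

\begin{remark}
At a prime~$\fp$ we have $s_w(x)_\fp=\Norm(\fp)^{-k_\fp}$ with $k_\fp=\min_i\lfloor\ord_\fp(x_i)/w_i\rfloor$.  Since $\prod_\fp\fp^{k_\fp}$ is the scaling ideal of~$x$, the function $S_w$ is exactly the size function of \cite{Deng} and \cite[\S3]{BN}.
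\end{remark}

\section{Points of bounded size on weighted projective lines}

We begin by showing that, up to a bounded factor, the number of elements of a box depends on its volume and not on its shape.

\begin{lemma}
\label{lemma:box}
For all polyradii $r$ with $\vol r\ge1$, we have
$$
\#L(r)\asymp\vol r,
$$
with implied constants depending only on~$K$.
\end{lemma}

\begin{proof}
We have $L(r)=\fa\cap Q$ in $K\otimes\R$, where $\fa$ is defined by the conditions at the finite places and $Q$ by those at the infinite places.  Here $\fa$ is a fractional ideal, and hence a lattice of covolume proportional to $\Norm(\fa)=\prod_{v\nmid\infty}r_v^{-1}$.  The set~$Q$ is a product of intervals and discs centred at~$0$, of measure proportional to $\prod_{v\mid\infty}r_v$.

The mean number of points of~$\fa$ in a translate of $\frac12Q$ is the measure of $\frac12Q$ divided by the covolume of~$\fa$.  This equals $\kappa\vol r$ with $\kappa>0$ depending only on~$K$.  Some translate thus contains at least $\kappa\vol r$ points of~$\fa$.  Subtracting one of these points from each of them, we get $\#L(r)\ge\kappa\vol r$.

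Next, put $D=[K:\Q]$ and choose an integer $m$ with
$$
2(\vol r)^{1/D}<m\le3(\vol r)^{1/D}.
$$
If two distinct elements $a,b\in L(r)$ were congruent modulo $m\fa$, we would have
$$
1=\prod_v|a-b|_v\le\prod_{v\mid\infty}|2|_vr_v\prod_{v\nmid\infty}|m|_vr_v=(2/m)^D\vol r<1.
$$
Hence $\#L(r)\le\#(\fa/m\fa)=m^D\le3^D\vol r$.
\end{proof}

\begin{tm}
\label{thm:count}
Let $\Delta\in K[x_0,x_1]$ be a non-zero homogeneous polynomial.  Then
$$
\#\{[x]\in\P(w)(K)\mid\Delta(x)\ne0,\ S_w(x)\le T\}\asymp T^{|w|}
\quad\text{as }T\to\infty.
$$
\end{tm}

\begin{proof}
For $T\ge1$, let $t$ be the polyradius equal to~$T$ at one fixed infinite place and to~$1$ at all other places, and put
$$
B(T)=L(t^{w_0})\times L(t^{w_1}).
$$
Lemma~\ref{lemma:box} gives $\#L(t^{w_i})\asymp T^{w_i}$, so $\#B(T)\asymp T^{|w|}$.  A pair $x\ne0$ lies in $B(T)$ if and only if $\|x\|_{w,v}\le t_v$ for all~$v$, or equivalently $s_w(x)_v\le t_v$ for all~$v$.  In particular, every non-zero element of $B(T)$ has size at most~$T$.  Moreover, by~\eqref{eq:scaling}, every $x\in K^2\setminus\{0\}$ satisfies
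\begin{equation}
\{\lambda\in K^\times\mid\lambda\cdot x\in B(T)\}=L\bigl(t/s_w(x)\bigr)\setminus\{0\},
\label{eq:scalars}
\end{equation}
and the polyradius $t/s_w(x)$ has volume $T/S_w(x)$.

\emph{Upper bound.}  By Lemma~\ref{lemma:box}, there is $C\ge1$ such that $L(r)\ne\{0\}$ whenever $\vol r\ge C$.  By~\eqref{eq:scalars}, every point of size at most~$T$ then has a representative in $B(CT)$.  Hence
\begin{equation}
\#\{P\in\P(w)(K)\mid S_w(P)\le T\}\le\#B(CT)\ll T^{|w|}
\quad\text{for all }T\ge1.
\label{eq:upper}
\end{equation}

\emph{Lower bound.}  Let $P_1,\ldots,P_M$ be the points counted in the theorem, in order of non-decreasing size.  Applying~\eqref{eq:upper} with $S_w(P_k)$ in place of~$T$, we get $k\ll S_w(P_k)^{|w|}$.  By~\eqref{eq:scalars} and Lemma~\ref{lemma:box}, the number of representatives of~$P_k$ in $B(T)$ is therefore
$$
\ll T/S_w(P_k)\ll Tk^{-1/|w|}.
$$
For all $x_0$ outside a fixed finite set, the polynomial $\Delta(x_0,\,\cdot\,)$ is non-zero and has at most $\deg\Delta$ roots.  So $\Delta$ vanishes at only $O(T^{w_0}+T^{w_1})$ elements of $B(T)$.  Each of the remaining non-zero elements represents one of the~$P_k$.  Since $|w|\ge2$, we conclude that for large~$T$ we have
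$$
T^{|w|}\ll\sum_{k=1}^M Tk^{-1/|w|}\ll TM^{(|w|-1)/|w|},
$$
and hence $M\gg T^{|w|}$.
\end{proof}

\section{Morphisms and their effect on size}

Let $u=(u_0,u_1)$ be a second pair of positive integers.  We first write morphisms $\P(w)\to\P(u)$ in coordinates.

\begin{lemma}
\label{lemma:morphism}
Over a field~$F$, every non-constant morphism $\phi\colon\P(w)_F\to\P(u)_F$ has the form $[x]\mapsto[f(x)]$ with $f=(f_0,f_1)$, where $f_0,f_1\in F[x_0,x_1]$ are homogeneous of degrees $eu_0,eu_1$ for some integer $e\ge1$ and have no common zero in $\bar F^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $U=\A^2_F\setminus\{0\}$.  By the definition of the two quotient stacks, $\phi$ amounts to a $\Gm$-equivariant line bundle $\LL$ on~$U$ with invariant sections $f_j$ of $\LL^{\otimes u_j}$ ($j=0,1$) having no common zero.  The ring $F[x_0,x_1]$ is factorial and the origin has codimension~$2$, so $\LL$ is trivial as a line bundle and $\OO(U)=F[x_0,x_1]$.  After trivializing~$\LL$, the $f_j$ are polynomials, and $\Gm$ acts on~$\LL$ through a unit of $F[\lambda^{\pm1},x_0,x_1]$ that equals~$1$ at $\lambda=1$.  Such a unit is $\lambda^e$ for some $e\in\Z$, and invariance means that $f_j(\lambda\cdot x)=\lambda^{eu_j}f_j(x)$.  If $e\le0$, then $f_0$ and~$f_1$ are constant, and so is~$\phi$.
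\end{proof}

\begin{definition}
\label{def:reduced-degree}
Following \cite[Definition~4.2]{BN}, we call $e$ the \emph{reduced degree} of~$\phi$.  It does not depend on the trivialization of~$\LL$, since $\OO(U)^\times=F^\times$.
\end{definition}

\begin{tm}
\label{thm:compare}
Let $K$ be a number field, and let $\phi\colon\P(w)_K\to\P(u)_K$ be a non-constant morphism of reduced degree~$e$.  If $e=1$ or $w=(1,1)$, then
$$
S_u(\phi(P))\asymp S_w(P)^e
$$
uniformly for $P\in\P(w)(K)$.
\end{tm}

\begin{proof}
Let $f$ be as in Lemma~\ref{lemma:morphism}.  We let $x$ range over $K^2\setminus\{0\}$ and $v$ over all places, and we abbreviate $\rho=\|x\|_{w,v}$.  We write $A\preceq A'$ if $A\le c_vA'$ for constants $c_v\ge1$ that depend only on~$v$ and equal~$1$ for almost all~$v$.  For example, $|a+b|_v\preceq\max\{|a|_v,|b|_v\}$.  A fixed polynomial has $v$-integral coefficients for almost all~$v$, so estimating term by term gives
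\begin{equation}
|g(x)|_v\preceq\rho^k\quad\text{for each fixed homogeneous $g$ of degree $k$}.
\label{eq:poly}
\end{equation}
By the Nullstellensatz, there are $m\ge1$ and $g_{i,j}\in K[x_0,x_1]$ with
$$
x_i^m=g_{i,0}f_0+g_{i,1}f_1\quad\text{for }i=0,1.
$$
Keeping only the terms of degree $mw_i$, we may take $g_{i,j}$ to be zero or homogeneous of degree $mw_i-eu_j$.  Applying~\eqref{eq:poly} first to the $g_{i,j}$ and then to the~$f_j$, we obtain
$$
1=\max_i\frac{|x_i|_v^m}{\rho^{mw_i}}\preceq\max_j\frac{|f_j(x)|_v}{\rho^{eu_j}}\preceq1.
$$
The bounds on the middle expression remain valid when its $j$-th term is replaced by its $u_j$-th root.  This means that
\begin{equation}
c_v^{-1}\rho^e\le\|f(x)\|_{u,v}\le c_v\rho^e
\label{eq:local}
\end{equation}
for suitable constants $c_v$ as above.  After enlarging finitely many of them, $c=(c_v)_v$ is a polyradius.

We now have $\lceil\rho^e\rceil_v=\lceil\rho\rceil_v^e$: this is trivial if $e=1$, and if $w=(1,1)$, then $\rho$ already lies in~$\Gamma_v$.  Rounding up in~\eqref{eq:local} and multiplying over all~$v$ therefore gives
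$$
(\vol c)^{-1}S_w(x)^e\le S_u(f(x))\le(\vol c)\,S_w(x)^e,
$$
as required.
\end{proof}

\section{Elliptic curves of bounded size}

Let $Y(1)\subset\P(4,6)$ be the moduli stack of elliptic curves, which is the locus $c_4^3\ne c_6^2$, and let $Y_G$ be its inverse image in~$X_G$.  By definition of the moduli problem \cite[IV, \S3]{DR}, a morphism $\Spec K\to Y_G$ over~$\Q$ is a pair $(E,\alpha)$, where $E$ is an elliptic curve over~$K$ and $\alpha$ is a Galois-stable $G$-orbit of bases of $E[n](\bar K)$.  The orbit of a basis is Galois-stable exactly when the Galois group acts through~$G$ in that basis.  So the curves that occur are those in $\E_{G,K}$, and each occurs in at most $n^4$ pairs.  Through the structure morphism $Y_G\to\Spec K_G$, every pair lies over one of the finitely many embeddings $K_G\to K$.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Put $e=e(G)$.  By the above, and because $K$ contains~$K_G$, it suffices to show that for each embedding $\sigma\colon K_G\to K$, the number of isomorphism classes of pairs $(E,\alpha)$ over~$\sigma$ with $S_K(E)^{12}\le X$ is $\asymp X^{|w|/(12e)}$.

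The base change of $X_G\to X(1)_{K_G}$ along~$\sigma$ is a non-constant morphism $\phi\colon\P(w)_K\to\P(4,6)_K$ of reduced degree~$e$.  Let $(f_0,f_1)$ define it, and put $\Delta=f_0^3-f_1^2$.  This polynomial is homogeneous, and it is non-zero because $Y_G$ is non-empty.  The classes of pairs $(E,\alpha)$ over~$\sigma$ are the points $[x]\in\P(w)(K)$ with $\Delta(x)\ne0$.  For these, Theorem~\ref{thm:compare} gives
$$
S_K(E)=S_{(4,6)}(f(x))\asymp S_w(x)^e.
$$
Hence there is a constant $C\ge1$ such that the condition $S_K(E)^{12}\le X$ follows from $S_w(x)\le C^{-1}X^{1/(12e)}$ and implies $S_w(x)\le CX^{1/(12e)}$.  By Theorem~\ref{thm:count}, each of these two inequalities holds for $\asymp X^{|w|/(12e)}$ points with $\Delta(x)\ne0$.
\end{proof}

\section{An example}

Let $G$ be the group of upper triangular matrices in $\GL_2(\Z/2\Z)$.  Then $X_G\cong\P(2,4)$, where $[x]$ corresponds to the curve $y^2=z(z^2+x_0z+x_1)$ with its point $(0,0)$ of order~$2$.  We have $e(G)=1$ and
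$$
f_0=16x_0^2-48x_1,\qquad
f_1=-64x_0^3+288x_0x_1,\qquad
\Delta=2^{10}3^3x_1^2(x_0^2-4x_1).
$$
The Nullstellensatz is made explicit by the identities
$$
32x_0^3=6x_0f_0+f_1,\qquad
288x_1^3=(4x_0^2x_1-6x_1^2)f_0+x_0x_1f_1,
$$
so \eqref{eq:local} holds with $c_v=1$ at all finite places not dividing~$6$.  Theorem~\ref{thm:intro} says in this case that over any number field~$K$, the number of elliptic curves with a rational point of order~$2$ and $S_K(E)^{12}\le X$ is $\asymp X^{1/2}$.

\end{document}
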